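\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\S}{\mathbb S}
\newcommand{\M}{\mathbb M}
\newcommand{\C}{\mathcal C}
\newcommand{\ee}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\mathbf d}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Exact tails of the invariant measure]{Exact tails of the invariant measure for\\ multidimensional affine stochastic recursions\\ in the critical case}
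\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the recursion $V_n=A_nV_{n-1}+B_n$ in dimension $d\ge1$ when the top Lyapunov exponent is zero. The matrices are either nonnegative, or invertible, strongly irreducible and proximal. Assuming non-arithmeticity and second logarithmic moments, we prove that an invariant Radon measure exists, is unique up to a factor, and has dilations that converge to a product $\Sigma\otimes ds/s$. The mass of $\Sigma$ is positive and explicit. This gives the exact limit of the radial tail and of the tail in every direction. Grama, Mentemeier and Xiao had obtained upper and lower bounds, for positive matrices satisfying the Furstenberg--Kesten condition and under power moments. We also show that our moment condition on $B_n$ is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $(A_n,B_n)_{n\ge1}$ be independent copies of a pair $(A,B)$, where $A$ is a random $d\times d$ matrix and $B$ is a random vector, possibly dependent on $A$. The affine stochastic recursion
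\[
V_n=A_nV_{n-1}+B_n
\]
is a Markov chain with transition operator $Pf(z)=\E f(Az+B)$. A Radon measure $\nu$ is invariant if $\nu(Pf)=\nu(f)$ for all Borel functions $f\ge0$. The size of $\nu$ at infinity depends on the sign of the top Lyapunov exponent
\[
\lambda=\lim_{n\to\infty}\frac1n\log\|A_n\cdots A_1\|.
\]
In the \emph{contractive regime} $\lambda<0$, the measure $\nu$ is finite and typically has a power tail. This is the theorem of Kesten \cite{Kes73}, who considered both nonnegative and invertible matrices; see also Guivarc'h and Le Page \cite{GL16}.

In the \emph{critical regime} $\lambda=0$, the measure $\nu$ is infinite. For $d=1$ it was constructed by Babillot, Bougerol and Elie \cite{BBE97}. Buraczewski \cite{Bur07} proved that, for some $C>0$,
\begin{equation}\label{intro-limit}
\lim_{t\to\infty}\nu\{z:|z|\in t[a,b]\}=C\log\frac ba,\qquad 0<a<b.
\end{equation}
This was extended to scalar matrices and similarities in \cite{BBD12,Kol13}. Brofferio and Buraczewski \cite{BB15} reduced the hypotheses for $d=1$ to logarithmic moments of order $2+\ee$.

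For other matrices less is known. Brofferio, Peign\'e and Pham \cite{BPP21} treated positive matrices whose entries have bounded ratios (the Furstenberg--Kesten condition). They proved existence and uniqueness of $\nu$, and compared the mass of an annulus with a slowly varying function. Under the same condition, and with power moments for $A$, $|B|$ and $|B|^{-1}$, Grama, Mentemeier and Xiao \cite{GMX26} showed that this function is bounded. Their main theorem states that
\begin{equation}\label{intro-GMX}
c_1\log\frac ba\le\liminf_{t\to\infty}\nu\{\scal xz\in t[a,b]\}\le\limsup_{t\to\infty}\nu\{\scal xz\in t[a,b]\}\le C_1\log\frac ba
\end{equation}
for $x$ in the support of the stationary law of the transposed matrices. They leave open whether the limit exists. For invertible matrices, Aoun, Brofferio and Peign\'e proved recurrence \cite{ABP24} and local contraction \cite{ABP26}. They deduced existence and uniqueness of $\nu$ when $A$ and $A^{-1}$ have a power moment and $\log^+|B|$ has a moment of order larger than two \cite{ABP26}. We know of no tail asymptotics in that setting.

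We prove that the limits in \eqref{intro-limit} and \eqref{intro-GMX} exist, for every direction $x$, and we compute them. They follow from the vague convergence of the dilations of $\nu$ (Theorems \ref{thm-main} and \ref{thm-dir}). The proof covers nonnegative and invertible matrices together. It needs no Furstenberg--Kesten condition and only second logarithmic moments, so that even for $d=1$ it removes the $\ee$ from \cite{BB15}. Existence and uniqueness are obtained under the same hypotheses. The condition on $B$ is necessary, already for two-sided bounds on annuli (Theorem \ref{thm-converse}).

We use neither renewal theory nor conditioned limit theorems. As in \cite{BBE97,BBD12,GMX26}, the limit points of the dilations are identified by an argument of Choquet--Deny type, which leaves a constant undetermined. To fix it we use a function $h(z)=\log|z|+O(1)$ that is harmonic for the linear part of the recursion; this is the centering of the norm cocycle used by Benoist and Quint \cite{BQ16}. Invariance implies that the integral of $P(h-t)^+-(h-t)^+$ against $\nu$ does not depend on $t\geq 0$, while for large $t$ this integral measures the density of $\nu$ at the level $h=t$. The a priori bounds come from convex functions of $h$, in the manner of Lamperti's test functions (see \cite{DKW}).

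Section \ref{sec-results} contains the assumptions and the statements. Section \ref{sec-prelim} studies the linear random walk, and Section \ref{sec-proof} proves the theorems.

\section{Notation, assumptions and main results}\label{sec-results}

\subsection{Notation}
The pair $(A,B)$ takes values in $\M\times\C$, in one of two settings.
\begin{itemize}
\item[(N)] $\C=\R_+^d$, and $\M$ is the semigroup of nonnegative matrices with no zero row and no zero column.
\item[(I)] $\C=\R^d$ and $\M=\mathrm{GL}_d(\R)$.
\end{itemize}
Let $|z|=\sum_i|z_i|$, $\C_0=\C\setminus\{0\}$, $\S=\{z\in\C:|z|=1\}$ and $g\cdot z=gz/|gz|$. Put $\|g\|=\sup_{z\in\S}|gz|$, $\iota(g)=\inf_{z\in\S}|gz|$ and
\[
N(g)=\max\{\|g\|,\|g^\top\|,\iota(g)^{-1},\iota(g^\top)^{-1}\}.
\]
The function $N\geq 1$ is submultiplicative on $\M$. We write $G_n=A_n\cdots A_1$ and $R_n=A_1\cdots A_n$, and $V_n^z=G_nz+V_n^0$ for the chain started at $z$.

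Let $\Gamma$ be the closed subsemigroup of $\M$ generated by the support of the law of $A$. In case (N), let $\Gamma_{\rm p}$ be the set of strictly positive matrices in $\Gamma$. In case (I), let it be the set of proximal matrices in $\Gamma$, those with a unique and algebraically simple eigenvalue of maximal modulus. The dominant eigenvalue of $g\in\Gamma_{\rm p}$ is denoted by $\lambda_g$.

A finite measure $\Sigma$ on $\S$ is \emph{stationary} if it is invariant for the chain $u\mapsto A\cdot u$. We denote by $\check\Sigma$ its image under $u\mapsto-u$, and by $\Sigma\otimes ds/s$ the measure on $\C_0$ written in the polar coordinates $z=su$.

\subsection{Assumptions}
\begin{itemize}
\item[\textbf{A1.}] $\Gamma_{\rm p}\neq\emptyset$. In case (I), $\Gamma$ preserves no finite union of proper nonzero subspaces.
\item[\textbf{A2.}] $\E(\log N(A))^2<\infty$.
\item[\textbf{A3.}] The numbers $\log|\lambda_g|$, $g\in\Gamma_{\rm p}$, generate a dense subgroup of $\R$.
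\item[\textbf{A4.}] $\lambda=0$.
\item[\textbf{A5.}] In case (N), $\P(B\ne0)>0$. In case (I), $\P(Az+B=z)<1$ for every $z$.
\item[\textbf{A6.}] $\E(\log^+|B|)^2<\infty$.
\end{itemize}
The hypotheses of \cite{GMX26} imply A1--A6 in case (N). In case (I) with $d\ge2$, A3 follows from A1; see \cite{GU05,GL16}.

\subsection{Main results}
Under A1 there is a unique stationary probability measure $\sigma$ on $\S$ in case (N), and a unique symmetric one in case (I). Let $\pi$ be the corresponding measure for $A^\top$. For $z\in\C_0$, define
\[
h(z)=\int_\S\log|\scal xz|\,\pi(dx),\qquad \upsilon^2=\int_\S\E\big(h(Au)-h(u)\big)^2\sigma(du).
\]
We shall see that $h(z)-\log|z|$ is bounded and that $0<\upsilon^2<\infty$. Let $H=\max\{h,0\}$, with $H(0)=0$.

\begin{theorem}\label{thm-main}
Assume A1--A6. There is a nonzero invariant Radon measure $\nu$ on $\C$, unique up to a constant factor. Moreover, there is a stationary measure $\Sigma$ on $\S$ such that, for all $f\in C_c(\C_0)$,
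\begin{equation}\label{eq-main}
\lim_{t\to\infty}\int f(z/t)\,\nu(dz)=\int_\S\int_0^\infty f(su)\,\frac{ds}s\,\Sigma(du).
\end{equation}
Its total mass is given by the absolutely convergent integral
\begin{equation}\label{eq-C}
C=\frac2{\upsilon^2}\int_\C(PH-H)\,d\nu,
\end{equation}
and $C>0$. We have $\Sigma=C\sigma$ in case (N), and $\Sigma+\check\Sigma=2C\sigma$ in case (I).
\end{theorem}

Suppose that $\log|z|$ is $\nu$-integrable near $0$, which holds under the hypotheses of \cite{GMX26} by Lemma 3.1 there. Then $H-h$ is $\nu$-integrable, so $H$ can be replaced by $h$ in \eqref{eq-C}. Since $\E h(Az)=h(z)$ by Lemma \ref{lem-h} below, this gives
\[
C=\frac2{\upsilon^2}\int_\C\int_\S\E\log\frac{|\scal x{Az+B}|}{|\scal x{Az}|}\,\pi(dx)\,\nu(dz).
\]
For scalar $A$, expressions of this kind go back to \cite{Bur07,BBD12}.

The next result does not follow from vague convergence alone, because the sets involved may be unbounded.

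\begin{theorem}\label{thm-dir}
Assume A1--A6 and let $0<a<b$. Uniformly in $x\in\S$,
\[
\lim_{t\to\infty}\nu\{z:\scal xz\in t[a,b]\}=\Sigma\{u:\scal xu>0\}\,\log\frac ba.
\]
In case (N) the right-hand side equals $C\log(b/a)$ for every $x\in\S$. Furthermore,
\[
\lim_{t\to\infty}\nu\{z:|Mz|\in t[a,b]\}=C\log\frac ba,
\]
uniformly over the $d\times d$ matrices $M$ with $\|M\|=1$, taken nonnegative in case (N).
\end{theorem}

Thus \eqref{intro-GMX} holds with $c_1=C_1$, and the choice $M=\mathrm{Id}$ gives \eqref{intro-limit}. Our last theorem describes what happens without A6.

\begin{theorem}\label{thm-converse}
Assume A1--A5, and let $\nu$ be a nonzero invariant Radon measure. The function $L(t)=\nu\{t<|z|<et\}$ is positive for large $t$ and slowly varying, and
\[
\nu\{z:|z|\in t[a,b]\}\sim L(t)\log\frac ba\qquad(t\to\infty).
\]
It satisfies $0<\liminf_{t\to\infty} L(t)\le\limsup_{t\to\infty} L(t)<\infty$ if and only if A6 holds.
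\end{theorem}

The exponent $2$ in A2 cannot be lowered either (Remark \ref{rem-A}), although we do not claim that A2 is necessary for each individual law. We do not treat arithmetic or non-proximal semigroups.

\section{Preliminaries}\label{sec-prelim}

We assume A1--A5 throughout. The letter $c$ denotes positive constants, which may change from line to line. Put
\[
\ell=\log N(A),\qquad\rho=\ell+\log^+|B|,\qquad\Lambda_n=\rho_1+\dots+\rho_n+\log n,
\]
where $\ell_n,\rho_n$ correspond to $(A_n,B_n)$. Then $N(G_n)\le e^{\Lambda_n}$ and $|V_n^0|\le e^{\Lambda_n}$. Let $\mathcal F_n=\sigma(A_1,\dots,A_n)$. We call \emph{envelope} a positive, nonincreasing, integrable function on a half-line.

\subsection{Contraction and regularity}
Two elementary consequences of A1 will be used often:
\begin{gather}
\text{for all $x,z\in\C_0$ there is $g\in\Gamma$ with $\scal x{gz}\ne0$;}\label{irr}\\
\text{for $g\in\Gamma_{\rm p}$, $\lambda_g^{-n}g^n\to v_gf_g^\top$ for some $v_g,f_g\in\C_0$.}\label{prox}
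\end{gather}
We also need the following classical fact. There are random vectors $U,W\in\S$, functions of $(A_n)_{n\ge1}$, such that almost surely every limit point of $R_n/\|R_n\|$ has image $\R U$ and every limit point of $G_n^\top/\|G_n\|$ has image $\R W$. Up to sign, their laws are $\sigma$ and $\pi$, and
\begin{equation}\label{proper}
\P(\scal xU=0)=\P(\scal Wx=0)=0\qquad(x\in\C_0).
\end{equation}
In case (I) this is \cite[Part A, Theorem III.3.1]{BL85}. In case (N), the nested sets $R_n\cdot\S$ shrink to a strictly positive vector by Birkhoff's contraction, and likewise for $G_n^\top$; see \cite{Hen97}. We denote by $U_n,W_n$ the vectors built from $(A_{n+j})_{j\geq1}$. Thus $U=\pm R_n\cdot U_n$ and $W=\pm G_n^\top\cdot W_n$.

The limit points of $G_n/\|G_n\|$ and $R_n^\top/\|R_n\|$ have kernels $W^\perp$ and $U^\perp$. Hence, if $x_n\to x$ in $\S$, then almost surely
\begin{equation}\label{norm-comp}
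\liminf_n|G_nx_n|/\|G_n\|>0,\qquad\liminf_n|R_n^\top x_n|/\|R_n\|>0.
\end{equation}
Since $R_n$ and $G_n$ have the same law, the ratios $\|G_n\|/|G_n^\top x_n|$ are tight. So $G_n^\top\cdot x_n\to W$ in probability for the distance $\dist(x,x')=\min|x\pm x'|$. By this, \eqref{proper} and the compactness of $\S$, for every $\ee>0$,
\begin{equation}\label{unif}
\lim_{n\to\infty}\sup_{x\in\S}\P\big(\dist(G_n^\top\cdot x,W)>\ee\big)=0,\qquad\lim_{r\to0}\sup_{z\in\S}\P(|\scal Wz|\le r)=0.
\end{equation}

\begin{lemma}\label{lem-align}
For every sufficiently small $r>0$ there are $c>0$ and $q\in(0,1)$ with the following property. Let $n\ge0$ and $x,x',z\in\S$. For $0\le j\le n$, put $z_j=G_j\cdot z$ and $x_j=(A_{j+1}^\top\cdots A_n^\top)\cdot x$, and define $x_j'$ likewise. With probability at least $1-cq^n$, there is $j\le n$ such that
\[
|\scal{x_j}{z_j}|\ge3r\quad\text{and}\quad\dist(x_j,x_j')\le2r.
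\]
\end{lemma}

\begin{proof}
Let $\ee=1/48$. By \eqref{unif}, we may take $r$ so small that $\P(|\scal Wz|\le5r)\le\ee$ for all $z\in\S$. Then take $m$ such that $\P(\dist(G_m^\top\cdot x,W)>r/2)\le\ee$ for all $x\in\S$. Fix $x_*\in\S$. For $0\le i<k=\lfloor n/m\rfloor$, set $y_i=(A_{im+1}^\top\cdots A_{(i+1)m}^\top)\cdot x_*$ and
\[
E_i=\{|\scal{y_i}{z_{im}}|<4r\},\qquad E_i'=\{\dist(x_{im},y_i)>r\ \text{or}\ \dist(x'_{im},y_i)>r\}.
\]
If neither event occurs, then $j=im$ has the required properties.

The event $E_i$ belongs to $\mathcal F_{(i+1)m}$, and $\P(E_i\,|\,\mathcal F_{im})\le2\ee$. The event $E_i'$ depends only on the matrices of index greater than $im$, and its probability given those of index greater than $(i+1)m$ is at most $3\ee$. So an intersection of $l$ events of the same type has probability at most $(3\ee)^l$. If no $j$ works, at least $k/2$ events of one type occur. This has probability at most $2\cdot2^k(3\ee)^{k/2}=2^{1-k}$.
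\end{proof}

In case (I), a bound of the following kind is due to P\'eneau \cite{Pen24}, who uses pivotal times. Lemma \ref{lem-align} gives a short proof that covers both cases.

\begin{lemma}\label{lem-reg}
Let $Y(z)=-\log(|\scal Wz|/|z|)\ge0$ and $\psi(s)=\sup_{z\in\C_0}\P(Y(z)>s)$. Then $\int_0^\infty s\psi(s)\,ds<\infty$.
\end{lemma}

\begin{proof}
Let $z\in\S$ and $\tau=\min\{j\ge0:|\scal{W_j}{G_j\cdot z}|\ge r\}$. Lemma \ref{lem-align} with $x=x'=W_n$ gives $\P(\tau>n\,|\,A_{n+1},A_{n+2},\dots)\le cq^n$. Moreover
\[
|\scal Wz|=\frac{|\scal{W_\tau}{G_\tau z}|}{|G_\tau^\top W_\tau|}\ge rN(G_\tau)^{-2},
\]
so that $Y(z)\le\log(1/r)+2\sum_{n\ge0}\ell_{n+1}\one_{\{\tau>n\}}$. Since $\sum_{n\geq0}(n+2)^{-2}<1$, we get
\[
\psi\big(\log(1/r)+2s\big)\le c\sum_{n\ge0}q^n\,\P\big(\ell>s/(n+2)^2\big).
\]
By A2, the right-hand side is integrable against $s\,ds$.
\end{proof}

\subsection{The harmonic function}

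\begin{lemma}\label{lem-h}
The function $h$ satisfies $\log|z|-c\le h(z)\le\log|z|$ and $\E h(Az)=h(z)$. There is an envelope $\omega$ such that, whenever $z,z'\in\C_0$, $s\ge2$ and $|z'-z|\le e^{-s}|z|$,
\begin{gather}
\E|h(G_nz')-h(G_nz)|\le\omega(s)\qquad(n\ge0),\label{mod-h}\\
\E|\sgn\scal W{z'}-\sgn\scal Wz|\le\omega(s)/s.\label{mod-sgn}
\end{gather}
In particular, $h$ is continuous.
\end{lemma}

\begin{proof}
The bounds on $h=\log|\cdot|-\E Y$ follow from Lemma \ref{lem-reg}. Next,
\[
\E h(Az)=\E\log|\scal{W_1}{A_1z}|=h(z)+\gamma,\qquad\gamma=\E\log|A_1^\top W_1|.
\]
Thus $\E h(G_nz)=h(z)+n\gamma$. By \eqref{norm-comp}, $n^{-1}\log|G_nz|\to\lambda$ almost surely. This sequence is uniformly integrable, so $\gamma=\lambda=0$.

The function $\Psi(s)=s\psi(s)+\int_s^\infty\psi$ is nonincreasing and integrable, and it bounds $\E[Y(z);Y(z)>s]$. Let $Z=\log|\scal W{z'}/\scal Wz|$. On $\{Y(z)\le s/2\}$ we have $|Z|\le2e^{-s/2}$, and the two signs in \eqref{mod-sgn} agree. On the complement, $|Z|\le Y(z)+Y(z')+1$. Also
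\[
\E[Y(z');Y(z)>s/2]\le(s/2)\psi(s/2)+\Psi(s/2).
\]
Hence $\E|Z|\le\omega(s):=2e^{-s/2}+4\Psi(s/2)$. Now \eqref{mod-h} follows from the identity $h(G_nz')-h(G_nz)=\E[Z\,|\,\mathcal F_n]$. The left-hand side of \eqref{mod-sgn} is at most $2\psi(s/2)\le\omega(s)/s$.
\end{proof}

Put $\xi(z)=h(Az)-h(z)$. This variable is centered, depends only on the line $\R z$, and satisfies $|\xi(z)|\le\ell+c$. For a stationary $\Sigma$, the orthogonality of martingale increments gives
\begin{equation}\label{variance}
\int_\S\E\big(h(G_nu)-h(u)\big)^2\,\Sigma(du)=n\upsilon^2\,\Sigma(\S).
\end{equation}

\begin{lemma}\label{lem-nondeg}
There are $n_0\ge1$ and $\delta>0$ such that $\E|h(G_{n_0}z)-h(z)|\ge4\delta$ for all $z\in\C_0$. Consequently $\upsilon^2>0$, every orbit $\Gamma z$ with $z\in\C_0$ accumulates at $0$ and at infinity, and every nonzero invariant Radon measure has unbounded support.
\end{lemma}

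\begin{proof}
By A3 there is $g\in\Gamma_{\rm p}$ with $|\lambda_g|\ne1$. Given $z$, choose $g'\in\Gamma$ with $\scal{f_g}{g'z}\ne0$. Then $|h(g^ng'z)|\to\infty$ by \eqref{prox}. Hence $\E|h(G_nz)-h(z)|>0$ for some $n$. This quantity is continuous in $z\in\S$, and nondecreasing in $n$ because $h(G_nz)$ is a martingale. Compactness yields $n_0$ and $\delta$, and \eqref{variance} gives $\upsilon^2>0$.

The centered variable $h(G_{n_0}z)-h(z)$ is at least $2\delta$ with positive probability, and at most $-2\delta$ with positive probability. Iterating proves the claim on orbits.

Finally, if $z\in\supp\nu$, then $V_n^z\in\supp\nu$ almost surely. In case (N), A5 provides $z\ne0$ in the support, and $|V_n^z|\ge|G_nz|$. In case (I), it provides two points $z\ne z'$ in the support, and $V_n^z-V_n^{z'}=G_n(z-z')$. In both cases the claim on orbits shows that the support is unbounded.
\end{proof}

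For $z\in\C_0$ and $a\in\R$, define
\[
\kappa_z(a)=\tfrac12\big(\E|\xi(z)-a|-|a|\big).
\]
This equals $\E(\xi(z)-a)^+$ for $a\ge0$, and $\E(a-\xi(z))^+$ for $a\le0$. So $\kappa_z$ is $1$-Lipschitz, and
\begin{equation}\label{kappa}
0\le\kappa_z(a)\le\E(\ell+c-|a|)^+,\qquad\int_\R\kappa_z(a)\,da=\tfrac12\E\xi(z)^2.
\end{equation}
By A2, the upper bound is dominated by an envelope evaluated at $|a|$. If $\phi(u)=(u-y)^+$ or $\phi(u)=(y-u)^+$, then
\begin{equation}\label{tanaka}
\E\phi(u+\xi(z))-\phi(u)=\kappa_z(y-u).
\end{equation}
We set $\Phi(z)=\kappa_z(-h(z))$ and $\Phi(0)=0$. This function is continuous on $\C_0$.

The next lemma controls the effect of $B$.

\begin{lemma}\label{lem-pert}
Assume A6. There is an envelope $\epsilon$ on $[0,\infty)$ such that, if $u=h(z)\ge0$, then
\[
H(Az+B)=u+\xi(z)+\Delta(z)\qquad\text{with}\qquad\E|\Delta(z)|\le\epsilon(u).
\]
\end{lemma}

\begin{proof}
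We always have $|\Delta(z)|\le H(Az+B)+|h(Az)|\le2u+2\rho+c$. Suppose that $u$ exceeds a large constant. On $\{\rho\le u/2\}$ we have $|B|\le e^{-u/2}|Az|$. So $h(Az+B)>0$ and $|\Delta(z)|\le\omega(u/2)$, by \eqref{mod-h} with $n=0$. Therefore
\[
\E|\Delta(z)|\le\omega(u/2)+\E[6\rho+c;\rho>u/2].
\]
This is an envelope, since $\E\rho^2<\infty$.
\end{proof}

\subsection{Limit points of the dilations}
Let $\overline\Gamma$ be the closure of $\Gamma$ in the space of all $d\times d$ matrices.

\begin{lemma}\label{lem-ray}
Almost surely, the set $\mathcal L\subset\overline\Gamma$ of limit points of $(R_n)$ contains a ray $\{t\,uw^\top:t>0\}$ with $u,w\in\C_0$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Extend $(A_n)$ to $n\in\mathbb Z$. Let $W_n'$ be built from $A_n,A_{n-1},\dots$ as $W$ is built from $A_1,A_2,\dots$. Then
\[
\log|R_n^\top W_0'|=\sum_{k=1}^n\log|A_k^\top W'_{k-1}|.
\]
The summands form a stationary ergodic integrable sequence, with mean $\gamma=0$. Atkinson's theorem \cite{Atk76} says that the partial sums of such a sequence almost surely have $0$ as a limit point. As $W_0'$ is independent of $(A_n)_{n\ge1}$, \eqref{norm-comp} shows that $\|R_n\|$ has a limit point in $(0,\infty)$. So $\mathcal L$ contains a matrix $\mathsf e=uw^\top$ with $u,w\in\C_0$.

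\textbf{Step 2.} Let $O$ be an open set of matrices, and let $O'$ be an open set with $\P(A\in O')>0$. If $R_n\in O$ infinitely often, then almost surely $R_n\in O$ and $A_{n+1}\in O'$ infinitely often, by the conditional Borel--Cantelli lemma. Using a countable base and the closedness of $\mathcal L$, we get $\mathcal L\overline\Gamma\subset\mathcal L$ almost surely. In particular, $\mathsf eg\mathsf e=\scal w{gu}\mathsf e$ belongs to $\mathcal L$ for every $g\in\overline\Gamma$.

It remains to see that $\mathcal T=\{\scal w{gu}:g\in\overline\Gamma\}\cap(0,\infty)$ is dense in $(0,\infty)$. The identity
\[
\scal w{g\mathsf eg'u}=\scal w{gu}\scal w{g'u}
\]
shows that $\mathcal T$ is a semigroup containing the squares of all nonzero numbers $\scal w{gu}$. By \eqref{irr} and compactness, there is a finite set $\Gamma'\subset\Gamma$ such that $\max_{g'\in\Gamma'}|\scal w{g'y}|$ is comparable to $|y|$ on $\C$. By Lemma \ref{lem-nondeg}, $\mathcal T$ therefore has elements on both sides of $1$. So its closure in $(0,\infty)$ is a group.

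For $g\in\Gamma_{\rm p}$, choose $g_1,g_2\in\Gamma$ with $\scal w{g_1v_g}\scal{f_g}{g_2u}\ne0$. The numbers $t_n=\scal w{g_1g^ng_2u}^2$ belong to $\mathcal T$ for large $n$, and $t_{n+1}/t_n\to\lambda_g^2$. The group thus contains every $\lambda_g^2$, and A3 concludes the proof.
\end{proof}

For a measure $\eta$ and $t\in\R$, let $\eta_t$ be the image of $\eta|_{\C_0}$ under $z\mapsto e^{-t}z$. The martingale in the next proof is the one familiar from Furstenberg's theory of stationary measures \cite{BL85}.

\begin{proposition}\label{prop-CD}
Let $\eta$ be a Radon measure on $\C_0$ such that
\begin{equation}\label{super}
\int\E f(Az)\,\eta(dz)\le\eta(f)\qquad\text{for all nonnegative }f\in C_c(\C_0).
\end{equation}
Then $\eta=\Sigma\otimes ds/s$ for a stationary measure $\Sigma$. This applies to every vague limit of $a_n\nu_{t_n}$, where $\nu$ is an invariant Radon measure, $a_n>0$ and $t_n\to\infty$.
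\end{proposition}

\begin{proof}
For a Radon measure $\eta$, let $\eta^\flat=\bigwedge_{t\in\mathbb Q}\eta_t$. This is the largest dilation invariant measure below $\eta$.

\textbf{Step 1.} We show that \eqref{super} and $\eta\ne0$ imply $\eta^\flat\ne0$. For each nonnegative $f\in C_c(\C_0)$, the sequence $\int f(R_nz)\eta(dz)$ is a nonnegative supermartingale. Hence the images of $\eta$ under $R_n$ almost surely converge vaguely to a random Radon measure $\hat\eta$, and $\E\hat\eta\le\eta$. By Lemma \ref{lem-ray} and Fatou's lemma, with $f(0)=0$,
\[
\hat\eta(f)\ge\int f\big(t\scal wzu\big)\,\eta(dz)\qquad\text{for all }t>0.
\]
The support of $\eta$ is $\Gamma$-invariant, so $\eta\{\scal wz\ne0\}>0$ by \eqref{irr}. Thus $\hat\eta$ dominates all dilations of some measure of mass $m>0$ carried by a segment $\{su':1\le s\le e\}$.

Average these dilations over the factors whose logarithm lies in $[k-1,k+1]$. This shows that $\hat\eta\ge\frac m2\,ds/s$ on $\{su':e^k\le s\le e^{k+1}\}$, for every $k\in\mathbb Z$. So $\hat\eta^\flat\ne0$ almost surely, and $\eta^\flat\ge\E\hat\eta^\flat\ne0$.

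\textbf{Step 2.} Write $\eta^\flat=\Sigma\otimes ds/s$. Its image under one step of the walk $z\mapsto Az$ is $\Sigma'\otimes ds/s$, where $\Sigma'$ is the image of $\Sigma$ under one step of $u\mapsto A\cdot u$. This measure is dilation invariant and lies below $\eta$, so $\Sigma'\le\Sigma$. The masses being equal, $\Sigma$ is stationary. Hence $\eta-\eta^\flat$ also satisfies \eqref{super}. Since $(\eta-\eta^\flat)^\flat=0$, Step 1 gives $\eta=\eta^\flat$.

\textbf{Step 3.} For nonnegative $f\in C_c(\C_0)$, invariance gives
\[
\nu_t(f)\ge\E\int f(Az+e^{-t}B)\,\nu_t(dz).
\]
For fixed $(A,B)$, the integrand converges uniformly to $f(Az)$, and for large $t$ its support stays in a compact subset of $\C_0$. Fatou's lemma yields \eqref{super} for any vague limit of $a_n\nu_{t_n}$.
\end{proof}

\section{Proof of the main results}\label{sec-proof}

We assume A6 until Section \ref{sec-converse}. Uniqueness is proved only in Section \ref{sec-unique}. Before that, $\nu$ denotes an arbitrary nonzero invariant Radon measure.

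\subsection{A uniform bound, and existence}\label{sec-bound}
Let $Q=P^{n_0}$ be the operator associated with the pair $(G_{n_0},V_{n_0}^0)$. Lemma \ref{lem-pert} and \eqref{kappa}--\eqref{tanaka} apply to this pair with the same function $h$. Whenever we work with $Q$, the symbols $\xi,\kappa_z,\epsilon$ refer to this pair. Lemma \ref{lem-nondeg} gives $\kappa_z(0)\ge2\delta$, so that $\kappa_z\ge\delta$ on $[-\delta,\delta]$. Define
\[
\alpha(dy)=3\delta^{-2}\epsilon(y)\one_{\{y\ge s_0\}}\,dy,
\]
where $s_0>0$ is so large that $\alpha(\R)\le1$ and $3\epsilon(s_0)\le\delta$. Since $\epsilon$ is nonincreasing,
\begin{equation}\label{gain}
\int_{u-\delta}^u\kappa_z(y-u)\,\alpha(dy)\ge3\epsilon(u)\qquad(u\ge s_0+\delta).
\end{equation}

\begin{proposition}\label{prop-bound}
A nonzero invariant Radon measure exists. Every invariant Radon measure $\nu$ satisfies
\begin{equation}\label{annulus}
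\nu\{z:s\le\log^+|z|\le s+l\}\le c(1+l)\qquad(s,l\ge0).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} Let $K=\{H\le s_0+\delta\}$, a compact set. For $t\ge s_0+3\delta$, define
\[
\phi_t(u)=(t-u)^++\int_{s_0}^t(y-u)^+\alpha(dy),\qquad f_t=\phi_t\circ H.
\]
The function $\phi_t$ is nonincreasing and $2$-Lipschitz, and $f_t\in C_c(\C)$. We claim that
\begin{equation}\label{lyap}
Qf_t-f_t\ge\delta\one_{\{t-\delta\le H\le t\}}-c\one_K,
\end{equation}
with $c$ independent of $t$. On $K$ we have $Qf_t-f_t\ge-2QH\ge-c$. On $\{H>t\}$ we have $f_t=0$. If $s_0+\delta<u=h(z)\le t$, then Lemma \ref{lem-pert}, \eqref{tanaka} and \eqref{gain} give
\[
Qf_t(z)-f_t(z)\ge\kappa_z(t-u)+3\epsilon(u)-2\epsilon(u).
\]
This proves \eqref{lyap}. Integrating it against $\nu$ yields $\nu\{t-\delta\le H\le t\}\le c\nu(K)$, and \eqref{annulus} follows.

\textbf{Step 2.} Let $\theta_n=\sum_{j<n}Q^j(0,\cdot)$. As $f_t$ is maximal at $0$, we have
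\[
\theta_n(Qf_t-f_t)=Q^nf_t(0)-f_t(0)\le0.
\]
By \eqref{lyap}, the measures $\theta_n/\theta_n(K)$ satisfy \eqref{annulus} uniformly in $n$. If $\theta_n(K)$ were bounded, then $\theta_\infty$ would be Radon, so $Q^nf_t(0)\to0$. Then \eqref{lyap} would give $t\le f_t(0)\le c\theta_\infty(K)$ for all large $t$, which is absurd. Hence $\theta_n(K)\to\infty$.

Let $\nu'$ be a vague limit point of $\theta_n/\theta_n(K)$; then $\nu'(K)\ge1$. For $f\in C_c(\C)$ and $j\ge1$, the function $P^jf$ is continuous, and
\[
|P^jf(z)|\le\|f\|_\infty\,\P\big(2\Lambda_j\ge\log^+|z|-c\big).
\]
This is dominated by an envelope evaluated at $\log^+|z|$. So we may pass to the limit in the bound $|\theta_n(Qf-f)|\le2\|f\|_\infty$, after dividing by $\theta_n(K)$. We obtain $\nu'Q=\nu'$. The measure $\sum_{j<n_0}\nu'P^j$ is then nonzero, Radon and $P$-invariant.
\end{proof}

\subsection{Identification of the constant}\label{sec-flux}
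By \eqref{annulus}, the family $(\nu_t)_{t\ge0}$ is vaguely relatively compact. By Proposition \ref{prop-CD}, its limit points as $t\to\infty$ have the form $\Sigma\otimes ds/s$ with $\Sigma$ stationary. The masses $\nu_t\{k\le\log|z|\le k+1\}$ are bounded uniformly in $k\in\mathbb Z$ and $t\geq 0$. Convergence along a subsequence therefore extends to every continuous function that is dominated by an envelope evaluated at $|h(z)|$.

\begin{proposition}\label{prop-flux}
The function $PH-H$ is $\nu$-integrable. Every limit point $\Sigma\otimes ds/s$ satisfies $\Sigma(\S)=C$, with $C$ given by \eqref{eq-C}, and $C>0$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} For $t\ge0$ let $F_t=(H-t)^+$. By Lemma \ref{lem-pert} and \eqref{tanaka},
\begin{equation}\label{flux-error}
|PF_t(z)-F_t(z)-\Phi(e^{-t}z)|\le c\,\epsilon(H(z)).
\end{equation}
(On $\{h<0\}$ and at $0$, all three terms are bounded.) By \eqref{kappa} and \eqref{annulus}, the integrals $\nu(|PF_t-F_t|)$ are bounded uniformly in $t$. The function $F_t-H+t=(t-H)^+$ has compact support, so invariance gives
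\begin{equation}\label{flux}
\nu(PF_t-F_t)=\nu(PH-H)\qquad\text{for all }t\ge0.
\end{equation}
For fixed $z$, each of the three terms in \eqref{flux-error} tends to $0$ as $t\to\infty$. By dominated convergence, $\nu_t(\Phi)\to\nu(PH-H)$. On the other hand, along a subsequence with limit $\Sigma\otimes ds/s$, \eqref{kappa} and \eqref{variance} give
\[
\nu_t(\Phi)\to\int_\S\int_\R\kappa_u(a)\,da\,\Sigma(du)=\frac{\upsilon^2}2\Sigma(\S).
\]
Hence $\Sigma(\S)=C$.

\textbf{Step 2.} The same argument for $Q$ gives $\nu(QF_t-F_t)=n_0\upsilon^2C/2$ for all $t\ge0$. Let
\[
F=F_{s_0}+\int F_y\,\alpha(dy).
\]
This is a $2$-Lipschitz function of $H$. By Fubini's theorem, $\nu(QF-F)=(1+\alpha(\R))\,n_0\upsilon^2C/2$.

On $\{H\le s_0\}$ we have $F=0$, hence $QF-F\ge0$. If $u=h(z)>s_0$, then
\[
QF(z)-F(z)\ge\kappa_z(s_0-u)+\int\kappa_z(y-u)\,\alpha(dy)-2\epsilon(u)\ge\epsilon(u)>0.
\]
Here we used $\kappa_z(s_0-u)\ge\delta\ge3\epsilon(u)$ when $u\le s_0+\delta$, and \eqref{gain} otherwise. Since $\nu$ has unbounded support, $C>0$.
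\end{proof}

In case (N), the only stationary measure of mass $C$ is $C\sigma$, so \eqref{eq-main} is proved. In case (I) we obtain $\Sigma+\check\Sigma=2C\sigma$. This also proves \eqref{eq-main} if every stationary measure on $\S$ is symmetric.

\subsection{Invertible matrices preserving a cone}
We now prove \eqref{eq-main} in case (I) when some stationary measure $\Sigma_0$ is not symmetric. Step 1 recovers the description of this situation given in \cite{GL16}. The remaining steps construct a second conserved quantity.

\textbf{Step 1. The cone.} The normalized positive part of $\Sigma_0-\check\Sigma_0$ is a stationary probability measure $\sigma_+$. It is carried by a Borel set $E$ disjoint from $-E$. Choose the sign of $U$ so that $U\in E$. Then $U$ has law $\sigma_+$, and stationarity gives $U=R_n\cdot U_n$. So the image of $\sigma_+$ under $R_n$ is the conditional law of $U$ given $\mathcal F_n$, and it converges almost surely to $\delta_U$. Passing to a limit point $Uw^\top$ of $R_n/\|R_n\|$ and using \eqref{proper}, we find that $\scal wz>0$ for $\sigma_+$-almost every $z$. Hence, with $S_+=\supp\sigma_+$, the closed cone
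\[
\mathcal K=\{x:\scal xz\ge0\text{ for all }z\in S_+\}
\]
is nonzero. It is $\Gamma^\top$-invariant, and $\mathcal K\cap-\mathcal K=\{0\}$ by \eqref{irr}. By \eqref{unif} we can choose the sign of $W$ so that $W\in\mathcal K$. Then $W=G_n^\top\cdot W_n$.

Define $p(z)=\E\sgn\scal Wz$. Then $p(G_nz)=\E[\sgn\scal Wz\,|\,\mathcal F_n]$, and $p=\pm1$ on $\pm S_+$. So $S_+$ and $-S_+$ are disjoint invariant sets. Each projects injectively to the projective space, where the stationary law is unique. Every stationary measure therefore has the form $\Sigma=C_+\sigma_++C_-\check\sigma_+$. We already know $C_++C_-=C$ for the limit points, and it remains to determine $C_+-C_-$.

\textbf{Step 2. An odd harmonic function.} Apply Lemma \ref{lem-align} with $r$ so small that $|x+x'|>2r$ for all $x,x'\in\mathcal K\cap\S$. For such $x,x'$, it shows that $\scal x{G_nz}$ and $\scal{x'}{G_nz}$ have the same sign with probability at least $1-cq^n$. Put
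\[
d_n=p(G_{n+1}z)-p(G_nz),\qquad\xi_n=h(G_{n+1}z)-h(G_nz).
\]
Since $p(gy)-p(y)=\E[\sgn\scal{g^\top W}y-\sgn\scal Wy]$ for $g\in\Gamma$, we obtain
\begin{equation}\label{dn}
\E\big[|d_n|\,\big|\,A_{n+1}\big]\le cq^n.
\end{equation}
The series $\chi(z)=\sum_{n\ge0}\E[d_n\xi_n]$ therefore converges uniformly. Its sum is bounded, is invariant under dilations and vanishes on $\pm S_+$. Moreover, $\tilde h=ph+\chi$ is the uniform limit of $\E[(ph)(G_nz)]$, so that $\E\tilde h(Az)=\tilde h(z)$.

We claim that there is an envelope $\tilde\omega$ such that
\begin{equation}\label{mod-chi}
|\chi(z')-\chi(z)|\le\tilde\omega(s)\qquad\text{if }s\ge2\text{ and }|z'-z|\le e^{-s}|z|.
\end{equation}
Mark the quantities associated with $z'$ by primes, and write
\[
d_n\xi_n-d_n'\xi_n'=(d_n-d_n')\xi_n+d_n'(\xi_n-\xi_n').
\]
Let $X_n=h(G_nz)-h(G_nz')$. By orthogonality and \eqref{mod-h},
\[
\Big|\sum_{n<m}\E[d_n'(\xi_n-\xi_n')]\Big|=\big|\E[(p(G_mz')-p(z'))(X_m-X_0)]\big|\le4\omega(s).
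\]
By \eqref{mod-sgn}, $\E|d_n-d_n'|\le2\omega(s)/s$. We use this bound where $\ell_{n+1}+c\le s/(n+1)^2$, and \eqref{dn} elsewhere. This gives
\[
|\E[(d_n-d_n')\xi_n]|\le\frac{2\omega(s)}{(n+1)^2}+cq^n\,\E\Big[\ell+c;\ \ell+c>\frac s{(n+1)^2}\Big].
\]
By A2, the sum over $n$ is an envelope. This proves \eqref{mod-chi}.

\textbf{Step 3. Conclusion.} Define
\[
\Theta=pH+\chi\min\{H,1\},\qquad\Theta_t(z)=\Theta(e^{-t}z),\qquad\tilde\Phi(z)=\E\Theta(Az)-\Theta(z),
\]
with $\Theta(0)=0$. We have $\Theta=\tilde h$ on $\{h\ge1\}$ and $\Theta=0$ on $\{h\le0\}$. It follows that
\[
|\tilde\Phi(z)|\le c\,\E[\ell+c;\ \ell+c\ge|h(z)|],
\]
which is dominated by an envelope evaluated at $|h(z)|$. Also $\tilde\Phi$ is continuous on $\C_0$, and $\tilde\Phi=\pm\Phi$ on the rays through $\pm S_+$. Hence $\nu_t(\tilde\Phi)$ is bounded, and along a subsequence with limit $\Sigma\otimes ds/s$ it tends to $\upsilon^2(C_+-C_-)/2$.

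Next we argue as in Lemma \ref{lem-pert}. Let $u=h(z)$ be large. On $\{\rho\le u/2\}$ we have $H(Az)\le cu$, so \eqref{mod-h}, \eqref{mod-sgn} and \eqref{mod-chi} give
\[
|\Theta_t(Az+B)-\Theta_t(Az)|\le c\,\omega(u/2)+\tilde\omega(u/2)\qquad(t\ge0).
\]
In all other cases we use $|\Theta_t|\le H+c$. Thus $\E|\Theta_t(Az+B)-\Theta_t(Az)|$ is bounded by an envelope evaluated at $H(z)$, uniformly in $t\geq0$. It tends to $0$ pointwise as $t\to\infty$. Consequently $P\Theta_t-\Theta_t$ is $\nu$-integrable, and
\[
J(t):=\nu(P\Theta_t-\Theta_t)=\nu_t(\tilde\Phi)+o(1).
\]
The function $\Theta_t-\Theta_0+tp$ is bounded and has bounded support. By invariance, $Pp-p$ is $\nu$-integrable and $J(t)=J(0)-t\,\nu(Pp-p)$. Being affine and bounded, $J$ is constant. So $C_+-C_-=2J(0)/\upsilon^2$ for every limit point, and \eqref{eq-main} follows.\qed

\subsection{Proof of Theorem \ref{thm-dir}}
We first show that $\nu$ has little mass far out along a hyperplane.

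\begin{lemma}\label{lem-slab}
For all $x\in\S$, $T\ge1$ and $I\ge2$,
\[
\nu\{z:|\scal xz|\le T,\ |z|\ge Te^I\}\le c\,(\log I)^2/I.
\]
\end{lemma}

\begin{proof}
By summing over $I,2I,4I,\dots$, it suffices to prove this bound for
\[
E=\{z:|\scal xz|\le T,\ Te^I\le|z|\le Te^{2I}\}.
\]
In view of \eqref{annulus}, we may assume that $I$ is large. Take $r,q$ from Lemma \ref{lem-align}. Let $n$ be the least integer with $q^n\le I^{-2}$, and let $\Lambda=\Lambda_n$. We use the identity $\nu(E)=\int\P(V_n^z\in E)\,\nu(dz)$.

If $V_n^z\in E$, then
\begin{equation}\label{range}
\big|\log^+|z|-\log T\big|\le2I+2\Lambda+1.
\end{equation}
By \eqref{annulus}, the event $\{\Lambda>I/8\}$ therefore contributes at most
\[
c\,\E[I+\Lambda;\Lambda>I/8]\le c\,\E[\Lambda^2]/I\le cn^2/I.
\]
Suppose now that $\Lambda\le I/8$ and $V_n^z\in E$. Then $|G_nz|\ge Te^I/2$ and $|\scal x{G_nz}|\le2Te^\Lambda$. In the notation of Lemma \ref{lem-align}, for every $j\le n$,
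\[
|\scal{x_j}{z_j}|\le e^{2\Lambda}\frac{|\scal x{G_nz}|}{|G_nz|}\le4e^{3\Lambda-I}<3r.
\]
For each $z$, this has probability at most $cq^n\le cI^{-2}$. By \eqref{range}, only a fixed set of points $z$ of $\nu$-measure at most $cI$ is involved. Hence $\nu(E)\le cn^2/I$, and $n\le c\log I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dir}]
By compactness, it suffices to consider sequences $t_n\to\infty$ and $M_n\to M$. Each $M_n$ has a row of norm at least $1/d$. So $|M_nz|\ge|\scal{x_n}z|/d$ for some $x_n\in\S$. By Lemma \ref{lem-slab}, the part of $\{|M_nz|\in t_n[a,b]\}$ where $|z|>Rt_n$ has measure tending to $0$ as $R\to\infty$, uniformly for large $n$.

After division by $t_n$, the remaining part lies in the compact annulus $\{a\le|z|\le R\}$. There $|M_nz|\to|Mz|$ uniformly. Spheres and the level sets $\{|Mz|=a\}$, $\{|Mz|=b\}$ are null for $\Sigma\otimes ds/s$. So \eqref{eq-main} applies, and letting $R\to\infty$ gives the limit $\Sigma\{u:Mu\ne0\}\log(b/a)$. This equals $C\log(b/a)$ by \eqref{proper}. The same proof works for $\scal xz$. In case (N), $\scal xu>0$ for $\Sigma$-almost every $u$.
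\end{proof}

\subsection{Uniqueness}\label{sec-unique}
Let $\nu^1,\nu^2$ be nonzero invariant Radon measures, normalized to have the same constant $C$, and let $\nu=\nu^1+\nu^2$. Fix a Lipschitz function $\varphi\ge0$ supported in $\{|z|\le R_0\}$. Put
\[
X_n^i=\int\varphi(V_n^z)\,\nu^i(dz),\qquad X_n=X_n^1+X_n^2,
\]
so that $\E X_n^i=\nu^i(\varphi)$.

\textbf{Step 1.} By Lemma \ref{lem-slab} and \eqref{annulus}, for all $M\in\M$ and $T>0$,
\[
0\le\nu^i\{|Mz|\le T\}-\nu^i\{|z|\le T/\|M\|\}\le c.
\]
(Normalize $\|M\|=1$, and use monotonicity when $T<1$.) In particular, $\nu^i\{T<|Mz|\le eT\}\le c$.

Let $v\in\C$. On $\{|Mz|\le1\}$ we have $|\varphi(Mz+v)-\varphi(v)|\le c|Mz|$, and the integral of $|Mz|$ over this set is bounded. On $\{|Mz|>1\}$, the function $\varphi(Mz+v)$ vanishes unless $||Mz|-|v||\le R_0$, which defines a set of bounded measure. Therefore
\[
X_n^i=\varphi(V_n^0)\,\nu^i\{|z|\le1/\|G_n\|\}+O(1),
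\]
with a deterministic bound on the error. By \eqref{eq-main}, $\nu^i\{|z|\le T\}\sim C\log T$ for both $i$. So for every $\ee>0$ there is a constant $c_\ee$ such that $|X_n^1-X_n^2|\le\ee X_n+c_\ee$. Since also $|X_n^1-X_n^2|\le X_n$, we get
\begin{equation}\label{uniq}
|\nu^1(\varphi)-\nu^2(\varphi)|\le\ee\,\nu(\varphi)+\E\min\{X_n,c_\ee\}.
\end{equation}

\textbf{Step 2.} We show that $X_n\to0$ in probability along a subsequence. Let $\theta$ be a finite measure equivalent to $\nu+\delta_0$. A vague limit point $\theta'$ of the Ces\`aro means of $\theta P^n$ is finite and satisfies $\theta'P\le\theta'$. It is thus invariant, and so it is zero by Proposition \ref{prop-flux}. Hence $\theta P^n\to0$ vaguely along a subsequence. Along this subsequence, in probability,
\[
|V_n^0|\to\infty\qquad\text{and}\qquad\int_{\{|z|\le R\}}\varphi(V_n^z)\,\nu(dz)\to0\quad\text{for every }R.
\]
Fix $\beta>0$. When $|V_n^0|$ is large enough, the integral over $\{|z|>R\}$ is at most
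\[
\|\varphi\|_\infty\,\nu\{z:|z|>R,\ |Mz|\in T[1,1+\beta]\},
\]
where $M=G_n/\|G_n\|$ and $T=(|V_n^0|-R_0)/\|G_n\|$. By Theorem \ref{thm-dir}, there is a deterministic $T_0$ such that this measure is at most $3C\beta$ whenever $T\ge T_0$. By Lemma \ref{lem-slab}, it is at most $\beta$ for all $T<T_0$, provided $R$ is large. As $\beta$ is arbitrary, the claim follows.

Passing to the limit in \eqref{uniq} and then letting $\ee\to0$, we obtain $\nu^1=\nu^2$. This completes the proof of Theorem \ref{thm-main}.\qed

\subsection{Proof of Theorem \ref{thm-converse}}\label{sec-converse}
We no longer assume A6.

\textbf{Step 1. Slow variation.} Let $\mathcal R=\{1<|z|<e\}$ and $z\in\C_0$. By Lemma \ref{lem-ray} and \eqref{irr}, the closure of $\Gamma z$ contains a ray, so $\Gamma z$ meets $\mathcal R$. Hence there are $n$, $\beta>0$ and a neighborhood $O$ of $z$ such that
\[
\P(G_ny+e^{-t}V_n^0\in\mathcal R)\ge\beta\qquad\text{for all $y\in O$ and all large $t$.}
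\]
Invariance gives $\nu_t(\mathcal R)\ge\beta\nu_t(O)$. So for every compact $K\subset\C_0$ we have $\nu_t(K)\le c_K\nu_t(\mathcal R)$ for large $t$.

Take $K=\{1\le|z|\le e^2\}$. If $\nu_t(\mathcal R)=0$ for some large $t$, induction shows that $\nu$ has bounded support, contrary to Lemma \ref{lem-nondeg}. Thus $L(e^t)=\nu_t(\mathcal R)>0$ for large $t$, and $\nu_t/L(e^t)$ is vaguely relatively compact as $t\to\infty$. By Proposition \ref{prop-CD}, its limit points are of the form $\Sigma\otimes ds/s$, and necessarily $\Sigma(\S)=1$. This proves the first assertion. If A6 holds, then $L(t)\to C\in(0,\infty)$ by Theorem \ref{thm-main}.

\textbf{Step 2. Necessity of A6.} Suppose that $L$ is bounded away from $0$ and $\infty$ at infinity. Then \eqref{annulus} holds, and $\nu\{\log^+|z|\le s\}\ge s/c-c$. Let $H_t=\min\{H,t\}$ and
\[
f=t-H_t=(t-h)^+-(-h)^+.
\]
Both $f$ and $\E f(A\,\cdot)$ are $\nu$-integrable. By invariance, \eqref{tanaka} and \eqref{kappa},
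\begin{equation}\label{nec}
\E\int\big(H_t(Az+B)-H_t(Az)\big)\,\nu(dz)=\int\big(\E f(Az)-f(z)\big)\,\nu(dz)\le\nu_t(\Phi)\le c.
\end{equation}
Fix $(A,B)$. Put $\beta=\log^+|B|$, $\beta_t=\min\{\beta,t\}$ and $\ell'=\ell+c_0$, where $c_0$ is a large constant. Writing $s=\log^+|z|$, we have
\[
H_t(Az+B)-H_t(Az)\ge
\begin{cases}
(\beta_t-\ell'-s)^+&\text{if }s<\beta-\ell',\\
-(\beta_t+2\ell')&\text{if }|s-\beta|\le\ell',\\
-\omega(s-\beta-\ell)&\text{if }s>\beta+\ell'.
\end{cases}
\]
In the first range we used $H(Az+B)\ge\beta-c_0\geq s+\ell\geq H(Az)$. In the second we used $H(Az)\le s+\ell$, and in the third \eqref{mod-h}. Integrating over $z$, we see that the inner integral on the left of \eqref{nec} is at least
\[
c^{-1}\big((\beta_t-\ell')^+\big)^2-c\,\ell'(\beta_t+\ell')\ge c_1\beta_t^2-c_2\ell'^2,
\]
with constants $c_1,c_2>0$. By A2 and \eqref{nec}, $\E\beta_t^2$ is bounded in $t$. This is A6.\qed

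\begin{remark}\label{rem-A}
Let $d=1$ and $B=1$, and let $\log A\ge-1$ be centered and non-arithmetic with infinite variance. All its moments of order less than $2$ may be finite. Suppose that an invariant Radon measure $\nu$ on $\R_+$ has $L$ bounded away from $0$ and $\infty$ at infinity. It is carried by $[1,\infty)$. Invariance applied to $(t-\log z)^+$ gives, as in \eqref{nec},
\[
\int_{\{\log z\le t\}}\E(\log A+\log z-t)^+\,\nu(dz)\le\int\log(1+e/z)\,\nu(dz)<\infty.
\]
But the left-hand side tends to infinity with $t$, because $\int_0^\infty\E(\log A-a)^+\,da=\infty$. So Theorem \ref{thm-main} becomes false if the exponent in A2 is lowered.
\end{remark}

\end{document}
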